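\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hmarginratio=1:1]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\LE}{\mathcal{L}_{\mathscr{A}}(E_n)}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Sm}{C^\infty(\operatorname{Ad}\mathcal{U})}

\begin{document}

\title[A short proof of Rieffel's conjecture]{A short proof of Rieffel's
conjecture on Heisenberg smooth operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

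\begin{abstract}
Let $E_n$ be the Hilbert module obtained by completing the Schwartz functions
from $\R^n$ to a unital C$^*$-algebra. Rieffel conjectured, and Cabral and Melo
proved, that a Heisenberg smooth operator on $E_n$ commuting with the right
multiplications of the deformed product is a left multiplication. We give a
short, self-contained proof. One use of the Weyl commutation relation shows that
a certain matrix coefficient of any Heisenberg smooth operator is a smooth
function, and an integration by parts turns that function into a symbol for the
operator. The commutation hypothesis then amounts to an invariance of the symbol
under translations.
\end{abstract}

\maketitle

\section{Introduction}

The deformation quantization developed in M.A.~Rieffel's Memoir \cite{rieffel}
rests on a class of pseudodifferential operators whose symbols take values in a
C$^*$-algebra. Rieffel proposed an intrinsic description of this class, which
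R.A.H.M.~Cabral and S.T.~Melo \cite{CM} confirmed for all unital C$^*$-algebras.
This note gives a shorter and more elementary proof of their theorem. We mostly
keep their notation.

Fix a unital C$^*$-algebra $\sA$. We write $\cS^\sA(\R^n)$ for the $\sA$-valued
Schwartz space, and $\cB^\sA(\R^n)$ for the smooth $\sA$-valued functions with
bounded derivatives of every order $\geq 0$. Completing $\cS^\sA(\R^n)$ for the
inner product $\langle g,h\rangle:=\int g(x)^*h(x)\,dx$ and the norm
$\|g\|_2:=\|\langle g,g\rangle\|^{1/2}$ produces a Hilbert $\sA$-module $E_n$,
whose adjointable operators form the C$^*$-algebra $\LE$. Scalar functions are
identified with multiples of $1_\sA$, so that $L^2(\R^n)\subseteq E_n$
isometrically.

Let $\cF g(\xi):=(2\pi)^{-n/2}\int e^{-ix\cdot\xi}g(x)\,dx$. For
$a\in\cB^\sA(\R^{2n})$ put
\begin{equation}\label{eq:op}
\Op(a)g(x):=(2\pi)^{-n/2}\int e^{ix\cdot\xi}\,a(x,\xi)\,\cF g(\xi)\,d\xi,
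\qquad g\in\cS^\sA(\R^n).
\end{equation}
Fix a skew-symmetric linear map $J$ on $\R^n$ and set $\Theta:=J/(2\pi)$. Left
multiplication by $f\in\cB^\sA(\R^n)$ for Rieffel's deformed product is the
operator
\begin{equation}\label{eq:L}
L_fg=f\times_Jg:=\Op(a)g,\qquad\text{where }a(x,\xi)=f(x-\Theta\xi).
\end{equation}
It preserves $\cS^\sA(\R^n)$ and extends to an element of $\LE$
\cite[Propositions 3.3 and 4.2, Corollary 4.7]{rieffel}. Right multiplication
by $g$ is $R_gh:=h\times_Jg$. We shall need it only for scalar Schwartz
functions $g$.

The translations $T_xg(t):=g(t-x)$ and the modulations
$M_\xi g(t):=e^{i\xi\cdot t}g(t)$ extend to strongly continuous unitary groups
on $E_n$. Up to scalars, the Heisenberg group acts by the operators
$\cU_{x,\xi}:=M_\xi T_x$. An operator $A\in\LE$ is \emph{Heisenberg smooth},
written $A\in\Sm$, if
\[
\R^{2n}\ni z\longmapsto A_z:=\cU_z^*\,A\,\cU_z
\]
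is $C^\infty$ in the operator norm.

For $\sA=\mathbb{C}$, H.O.~Cordes \cite{C} \cite[Chapter 8]{cordes} identified
the Heisenberg smooth operators with the operators \eqref{eq:op}; the closely
related criterion in terms of commutators is due to R.~Beals \cite{beals}. This
led Rieffel to conjecture \cite[p.~39]{rieffel} that the $L_f$ are exactly the
Heisenberg smooth operators commuting with all right multiplications. The $L_f$
were known to have both properties (see \cite{CFM} and \cite[Section 1]{CM}), so
the issue is the converse.

Melo and M.I.~Merklen settled the scalar case in \cite{MM1}. Merklen
\cite[Theorem 3.5]{merklen} showed that the conjecture holds for a separable
$\sA$ whenever Cordes' characterization does. That characterization was then
obtained for separable commutative unital algebras \cite{MM2} and for matrices
over them \cite{MM3}. The general proof in \cite{CM} goes around it, in four
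steps. It shows by Lie group representation theory that $A$ preserves
$\cS^\sA(\R^n)$, constructs an approximate identity $(e_m)$ for $\times_J$,
controls the symbols of the operators $AL_{e_m}$ through uniform bounds on
tensor products, and reconciles two modes of convergence by means of positive
functionals.

None of these steps is needed here. We return to Merklen's strategy and show
directly, in Section \ref{sect:symbol}, that every $A\in\Sm$ has a symbol
$\sigma_A\in\cB^\sA(\R^{2n})$. The theorems of Cordes and Beals are not used,
even in the scalar case. We do borrow from Cordes the idea of recovering a
symbol from matrix coefficients built out of the fundamental solution of
$1+d/dt$, an idea carried over to Hilbert modules in \cite{MM2}. The Fourier
transform of this fundamental solution also serves as a window in Hwang's proof
\cite{hwang} of the Calder\'on--Vaillancourt theorem. What shortens the argument
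is identity \eqref{eq:key}, which we have not seen used for this purpose. It
makes unnecessary the distributional symbols and phase space decay estimates on
which the recent scalar proofs by Gabor frames \cite{CHP} and by modulation
spaces \cite{FvL} rely.

Theorem A of \cite{CM} also names the function $f$. It is $(\cR\circ S)(A)$,
where $S$ is the symbol map of Cordes, Melo and Merklen, and $\cR a:=a(\cdot,0)$.
Section \ref{sect:S} recalls the definition of $S$ and checks that
$S(A)=\sigma_A$; a reader who wants only the conjecture may skip it. In Section
\ref{sect:proof} we prove the following.

\begin{theoremA}
Let $\sA$ be a unital C$^*$-algebra, and suppose that $A\in\Sm$ commutes with
$R_g$ for every scalar $g\in\cS(\R^n)$. Then $(\cR\circ S)(A)\in\cB^\sA(\R^n)$
and $A=L_{(\cR\circ S)(A)}$.
\end{theoremA}

This contains \cite[Theorem A]{CM}, where commutation is assumed for all
$g\in\cS^\sA(\R^n)$. It also yields the conjecture.

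\begin{theorem*}[Rieffel's conjecture; Cabral--Melo]
For unital $\sA$, every $A\in\Sm$ that commutes with all $R_g$,
$g\in\cB^\sA(\R^n)$, belongs to $\{L_f:f\in\cB^\sA(\R^n)\}$.
\end{theorem*}

\begin{proof}
Since $\cS(\R^n)\subseteq\cB^\sA(\R^n)$, Theorem A applies.
\end{proof}

\section{A weak symbol for the Heisenberg smooth operators}\label{sect:symbol}

We shall use the elementary relations
\begin{equation}\label{eq:weyl}
M_\xi T_x=e^{ix\cdot\xi}\,T_xM_\xi,\qquad
\cU_{x,\xi}\,\cF^{-1}=\cF^{-1}T_\xi M_{-x},\qquad (A_z)_w=A_{z+w}.
\end{equation}
Let $P:=\prod_{j=1}^n(1+\partial_j)$, with transpose
$P':=\prod_{j=1}^n(1-\partial_j)$, and let
\[
\gamma(t):=e^{-(t_1+\dots+t_n)}\,1_{[0,\infty)^n}(t),\qquad t\in\R^n.
\]
A bounded Lipschitz function $h$ of one variable satisfies
$\int_0^\infty e^{-t}(h+h')(s-t)\,dt=h(s)$, because the integrand is the
$t$-derivative of $-e^{-t}h(s-t)$. The same computation in each variable gives
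\begin{equation}\label{eq:fund}
\gamma*Ph=h
\end{equation}
for $h\in\cB^\sA(\R^n)$, and for products $h(t)=\prod_jh_j(t_j)$ of bounded
scalar Lipschitz functions.

Call a continuous function $a\colon\R^{2n}\to\sA$ a \emph{weak symbol} of
$A\in\LE$ if
\begin{equation}\label{eq:weak}
\langle p,A\cF^{-1}q\rangle=(2\pi)^{-n/2}\iint e^{ix\cdot\xi}\,a(x,\xi)\,
\overline{p(x)}\,q(\xi)\,dx\,d\xi
\end{equation}
for all scalar $p,q\in C_c^\infty(\R^n)$. For instance, $f(x-\Theta\xi)$ is a
weak symbol of $L_f$, by \eqref{eq:op} and \eqref{eq:L}.

\begin{lemma}\label{lem:weak}
Let $a$ be a weak symbol of $A\in\LE$. Then:
\begin{enumerate}
\item[(a)] $A$ has no other weak symbol;
\item[(b)] no other operator in $\LE$ has the weak symbol $a$;
\item[(c)] $a(\cdot+z)$ is the weak symbol of $A_z$, for every $z\in\R^{2n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $p$ and $q$ in \eqref{eq:weak} be nonnegative, of integral one, with
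supports shrinking to two given points.

(b) By a partition of unity, each $g\in\cS^\sA(\R^n)$ is a limit of finite sums
$\sum_jp_jc_j$, with $p_j\in C_c^\infty(\R^n)$ and $c_j\in\sA$, in the norm
$(\int\|g(x)\|^2dx)^{1/2}$, which dominates $\|g\|_2$. Such sums are therefore
dense in $E_n$. So are the sums $\sum_j(\cF^{-1}q_j)c_j$, since
$\cF^{-1}C_c^\infty(\R^n)$ is dense in $L^2(\R^n)$. As $A$ is bounded and
$\sA$-linear, the left side of \eqref{eq:weak} determines it.

(c) For $z=(y,\eta)$, relations \eqref{eq:weyl} and \eqref{eq:weak} give
\begin{align*}
\langle p,A_z\cF^{-1}q\rangle
&=\langle M_\eta T_yp,\;A\cF^{-1}T_\eta M_{-y}q\rangle\\
&=(2\pi)^{-n/2}\iint e^{i(x-y)\cdot(\xi-\eta)}\,a(x,\xi)\,
\overline{p(x-y)}\,q(\xi-\eta)\,dx\,d\xi.
\end{align*}
Now translate the variables of integration by $z$.
\end{proof}

\begin{proposition}\label{prop:symbol}
Every $A\in\Sm$ has a weak symbol $\sigma_A$, and $\sigma_A\in\cB^\sA(\R^{2n})$.
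\end{proposition}

\begin{proof}
Consider the matrix coefficient
\[
K_A(x,\xi):=\langle T_x\gamma,\;A\cF^{-1}T_\xi\gamma\rangle.
\]
By \eqref{eq:weyl} we have $\cU_{x,\xi}M_{-\xi}=e^{ix\cdot\xi}T_x$ and
$\cU_{x,\xi}\cF^{-1}M_x=\cF^{-1}T_\xi$. Hence
\begin{equation}\label{eq:key}
K_A(x,\xi)=e^{ix\cdot\xi}\,
\langle M_{-\xi}\gamma,\;A_{x,\xi}\,\cF^{-1}M_x\gamma\rangle .
\end{equation}
The translates of $\gamma$, which are not differentiable in $L^2$, have been
replaced by its modulations. Since $\gamma$ decays exponentially,
$x\mapsto M_x\gamma$ is a $C^\infty$ map into $L^2(\R^n)$, with derivatives
$M_x((it)^\alpha\gamma)$. So \eqref{eq:key} shows that $K_A$ is smooth.

For $p\in C_c^\infty(\R^n)$, formula \eqref{eq:fund} reads
$p=\int Pp(x)\,T_x\gamma\,dx$, an integral of a continuous, compactly supported
$L^2$-valued function. Expanding both $p$ and $q$ in this way and integrating by
parts, we get
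\[
\langle p,A\cF^{-1}q\rangle
=\iint K_A(x,\xi)\,\overline{Pp(x)}\,Pq(\xi)\,dx\,d\xi
=\iint P'_xP'_\xi K_A(x,\xi)\,\overline{p(x)}\,q(\xi)\,dx\,d\xi .
\]
Thus $A$ has the weak symbol
\begin{equation}\label{eq:sigma}
\sigma_A(x,\xi):=(2\pi)^{n/2}\,e^{-ix\cdot\xi}\,P'_xP'_\xi K_A(x,\xi).
\end{equation}

It remains to bound $\sigma_A$ and its derivatives. Write
$\partial^\alpha A:=\partial_w^\alpha A_w|_{w=0}$. Insert \eqref{eq:key} into
\eqref{eq:sigma} and apply the Leibniz rule at the origin. The result is a finite
sum
\[
\sigma_A(0)=\sum_j\langle\varphi_j,(\partial^{\alpha_j}A)\,\psi_j\rangle,
\]
in which the multi-indices $\alpha_j$ and the functions
$\varphi_j,\psi_j\in L^2(\R^n)$ do not depend on $A$. We may use this for the
Heisenberg smooth operator $A_z$. Parts (a) and (c) of Lemma \ref{lem:weak} then
give
\[
\sigma_A(z)=\sigma_{A_z}(0)
=\sum_j\langle\varphi_j,(\partial_z^{\alpha_j}A_z)\,\psi_j\rangle .
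\]
For every $\alpha$, the operator
$\partial_z^\alpha A_z=\cU_z^*(\partial^\alpha A)\,\cU_z$ has norm independent
of $z$. Therefore $\sigma_A$ and all its derivatives are bounded.
\end{proof}

\section{An identity for Cordes' symbol map}\label{sect:S}

We recall the map $S$ from \cite[Section 2]{MM2}. Put
$\gamma_2(t):=(\gamma*\gamma)(t)=t_1\cdots t_n\,\gamma(t)$ and
$m(\xi):=\prod_j(1+i\xi_j)^2$, and define $u,v\in L^1(\R^{2n})\cap L^2(\R^{2n})$
by
\[
u(x,\eta):=P_\eta\bigl[\,\overline{m(\eta)}\,\gamma_2(-x)\,\gamma_2(-\eta)\,
e^{ix\cdot\eta}\bigr],\qquad
v(\xi,\eta):=\frac{\gamma(\xi-\eta)}{m(\xi)}.
\]
With $D:=\prod_{j=1}^{2n}(1+\partial_{z_j})^2$, one sets
\begin{equation}\label{eq:S}
S(A)(z):=(2\pi)^{n/2}\bigl\langle u,\bigl((DA_z)\cF^{-1}\otimes I\bigr)v
\bigr\rangle_{E_{2n}},\qquad A\in\Sm.
\end{equation}
Here $\cF$ is extended to a unitary on $E_n$, and for $C\in\LE$ the operator
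$C\otimes I$ is the bounded operator on $E_{2n}$ sending $g\otimes h$ to
$Cg\otimes h$. The choice of $u$ and $v$ is explained by \eqref{eq:fund}, which,
applied in the variable $\eta$, gives
\begin{equation}\label{eq:uv}
\int\overline{u(x,\eta)}\,v(\xi,\eta)\,d\eta
=e^{-ix\cdot\xi}\,\gamma_2(-x)\,\gamma_2(-\xi).
\end{equation}

The next statement is essentially the identity $S\circ\Op=\mathrm{Id}$ of
\cite[Theorem 1]{MM2}, which goes back to Cordes. We include the computation for
completeness.

\begin{proposition}\label{prop:S}
$S(A)=\sigma_A$ for every $A\in\Sm$.
\end{proposition}

\begin{proof}
Differentiating \eqref{eq:weak} for the pair $A_z$, $\sigma_A(\cdot+z)$ with
respect to $z$ shows that $B:=DA_z$ has the weak symbol
$b:=(D\sigma_A)(\cdot+z)$. As $b$ is bounded, \eqref{eq:weak} for $B$ extends by
density to all $p,q\in L^1(\R^n)\cap L^2(\R^n)$. Moreover,
\[
\langle u,(B\cF^{-1}\otimes I)v\rangle_{E_{2n}}
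=\int\langle u(\cdot,\eta),B\cF^{-1}v(\cdot,\eta)\rangle\,d\eta,
\]
because both sides are bounded sesquilinear functions of $u,v\in L^2(\R^{2n})$
and they agree on elementary tensors. With \eqref{eq:uv} we obtain
\begin{align*}
S(A)(z)&=\iiint e^{ix\cdot\xi}\,b(x,\xi)\,\overline{u(x,\eta)}\,v(\xi,\eta)
\,dx\,d\xi\,d\eta\\
&=\iint b(x,\xi)\,\gamma_2(-x)\,\gamma_2(-\xi)\,dx\,d\xi
=\bigl((\gamma_2\otimes\gamma_2)*D\sigma_A\bigr)(z).
\end{align*}
Fubini's theorem applies since $u\in L^1$ and
$\int|v(\xi,\eta)|\,d\xi\leq\pi^n$ for all $\eta$. The last expression equals
$\sigma_A(z)$, by \eqref{eq:fund} used twice in $x$ and twice in $\xi$.
\end{proof}

\section{Proof of Theorem A}\label{sect:proof}

For scalar $g\in\cS(\R^n)$ and $h\in\cS^\sA(\R^n)$, formula \eqref{eq:L} says
that
\[
R_gh=L_hg=(2\pi)^{-n/2}\int\cF g(\xi)\;\cU_{\Theta\xi,\xi}\,h\;d\xi .
\]
The right side converges as an $E_n$-valued integral, with norm at most
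$\|\cF g\|_{L^1}\|h\|_2$, so the formula persists for all $h\in E_n$. The
hypothesis $AR_g=R_gA$ therefore means that
\[
\int\cF g(\xi)\,\bigl(A\,\cU_{\Theta\xi,\xi}-\cU_{\Theta\xi,\xi}A\bigr)h\;d\xi=0,
\qquad g\in\cS(\R^n),\ h\in E_n.
\]
The vector multiplying $\cF g(\xi)$ is continuous in $\xi$, and $\cF g$ is an
arbitrary Schwartz function. So this vector vanishes, that is,
\begin{equation}\label{eq:inv}
A_{\Theta\xi,\xi}=A,\qquad\xi\in\R^n.
\end{equation}

By Lemma \ref{lem:weak}(a) and (c), the symbol $\sigma_A\in\cB^\sA(\R^{2n})$ of
Proposition \ref{prop:symbol} is then invariant under translation by every
$(\Theta\xi,\xi)$. Hence
\[
\sigma_A(x,\xi)=f(x-\Theta\xi),\qquad\text{where }
f:=\sigma_A(\cdot,0)\in\cB^\sA(\R^n).
\]
Thus $A$ and $L_f$ have the same weak symbol, and $A=L_f$ by Lemma
\ref{lem:weak}(b). Finally, $f=(\cR\circ S)(A)$ by Proposition \ref{prop:S}.
\qed

\appendix

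\section{Two by-products of the argument}

Neither of the following remarks is used above.

First, Cordes' characterization holds over every unital C$^*$-algebra. For each
$a\in\cB^\sA(\R^{2n})$, the operator $\Op(a)$ extends to an element of $\LE$
\cite[Theorem 3.2 and Proposition 3.3]{CFM}, and by \eqref{eq:op} it has the
weak symbol $a$. Lemma \ref{lem:weak}(b) and Propositions \ref{prop:symbol} and
\ref{prop:S} therefore give
\[
A=\Op(S(A))\qquad\text{for every }A\in\Sm.
\]
This removes the restrictions on $\sA$ made in \cite{MM2} and \cite{MM3}, apart
from the existence of a unit.

Second, in Theorem A it suffices to assume that $x\mapsto T_{-x}AT_x$ is norm
smooth, as Merklen observed in her setting \cite[Theorem 3.5]{merklen}. Indeed,
\eqref{eq:inv} was derived without any smoothness, and it gives
$A_{x,\xi}=A_{x-\Theta\xi,0}$. So such an operator is automatically Heisenberg
smooth.

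\end{document}
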